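\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\uN}{\mathrm{N}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[The arcsine law in Galois orbits]{Multiplicative analogues of Kloosterman sums: the arcsine law in Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

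\subjclass[2020]{11L40, 11L05, 11T24, 11R42, 11K38}
\keywords{character sum, Jacobi sum, Hecke character, moment, equidistribution, arcsine law}

\begin{abstract}
Xi proved an arcsine law for the multiplicative analogues of Kloosterman sums, averaged over all even characters mod $p$. We study the characters of one given order $d$, which form a single Galois orbit. Katz's bound for hypergeometric sums applies only when $d$ exceeds $\sqrt p$. We prove unconditionally that, for almost all $p$, the arcsine law and the formulae for all positive moments hold simultaneously for all large orders $d\leqslant p^{1/18-\varepsilon}$. The mean square discrepancy has the optimal exponent for $d\leqslant p^{1/36-\varepsilon}$, and exceptional primes exist for every $d$. Under the Generalized Riemann Hypothesis, for almost all $p$ the law holds in every large orbit.
\end{abstract}

\maketitle

\section{Introduction and the main results}

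\subsection{Notation and conventions}
The letter $p$ denotes an odd prime.
\begin{itemize}
\item $\phi$ is the Legendre symbol mod $p$, $\varphi$ is Euler's function, and $\ord_p2$ is the multiplicative order of $2$ mod $p$.
\item $\varepsilon_p\in\{1,i\}$ is defined by $\varepsilon_p^2=\phi(-1)$.
\item A bar over a residue class denotes its inverse.
\item $\varepsilon$ is an arbitrarily small positive number, on which implied constants may depend. Outside the appendix they depend on nothing else.
\end{itemize}

\subsection{Backgrounds}
For a non-trivial even character $\chi$ mod $p$, put
\[
K(\chi)=\frac1{\sqrt p}\sum_{a=1}^{p-1}\chi(a+\overline a),\qquad K^*(\chi)=\varepsilon_p\overline\chi(2)K(\chi).
\]
Then $K^*(\chi)\in[-2,2]$. Xi \cite{Xi21} showed that, when $\chi$ runs over all such characters and $p\to\infty$, the numbers $K^*(\chi)$ equidistribute for the arcsine measure $\ud t/(\pi\sqrt{4-t^2})$. He also studied the distribution of $K(\chi)$ in the disk of radius $2$, and the real moments of $|K(\chi)|$. Related results on moments and on the angles of Gauss and Jacobi sums are in \cite{BRZ,RL,Xi18}.

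This family has a natural partition. For $d\geqslant2$ with $2d\mid p-1$, let
\[
\fA_d(p)=\{\chi \text{ mod } p:\ \chi\text{ has order }d\}.
\]
The numbers $\sqrt pK(\chi)$ with $\chi\in\fA_d(p)$ are the Galois conjugates of one algebraic integer. We ask whether each large orbit already obeys the arcsine law.

The method of \cite{Xi21} bounds Weyl sums by a multiple of $\sqrt p$, so it gives nothing for a family with fewer than $\sqrt p$ members. At the other extreme, for fixed $d$ and $p\to\infty$, the distribution of the underlying Jacobi sums is governed by Hecke characters; see Weil \cite{We52} and Fit\'e, Gonz\'alez and Lario \cite{FGL}. We know of no earlier equidistribution theorem for these orbits with $d=p^\alpha$ and $0<\alpha<1/2$.

\subsection{Equidistributions}
Define the discrepancy
\[
D(p,d)=\sup_{I,J}\bigg|\frac{|\{\chi\in\fA_d(p):\chi(2)\in I,\ K^*(\chi)\in J\}|}{\varphi(d)}-\frac{|I|}{2\pi^2}\int_J\frac{\ud t}{\sqrt{4-t^2}}\bigg|,
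\]
where $I$ runs over arcs of the unit circle and $J$ over subintervals of $[-2,2]$. Let $D_0(p,d)$ be the same supremum with $I$ the whole circle. If $D(p,d)\to0$, then the four limit laws of \cite[Theorems 1.1--1.4]{Xi21} all hold within $\fA_d(p)$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon<1/20$ and $\eta=\varepsilon/5$. For $x\geqslant y\geqslant2$, all but $O(\pi(x)y^{-\eta})$ primes $p\leqslant x$ satisfy
\[
D(p,d)\leqslant d^{-\eta}
\]
simultaneously for all $d\geqslant y$ dividing $(p-1)/2$ such that
\begin{equation}\label{eq:range}
d\leqslant p^{\frac1{18}-\varepsilon}\qquad\text{or}\qquad d\geqslant p^{\frac12+\varepsilon}.
\end{equation}
\end{theorem}

Thus the size of the family may tend to infinity arbitrarily slowly. The first range in \eqref{eq:range} comes from an estimate for the mean square
\[
V(x,d)=\frac{\varphi(2d)}{x}\sum_{\substack{p\leqslant x\\ 2d\mid p-1}}D(p,d)^2\log p.
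\]

\begin{theorem}\label{thm:mean}
For $2\leqslant d\leqslant x$, we have
\[
V(x,d)\ll d^\varepsilon\big(d^{-1}+dx^{-\frac1{18}}\log^2x\big).
\]
If $x$ is large and $d\leqslant x^{1/36-\varepsilon}$, then $d^{-1}\ll V(x,d)\ll d^{-1+\varepsilon}$.
\end{theorem}

The second range is a simple refinement of the argument in \cite{Xi21}, and needs no average over $p$.

\begin{theorem}\label{thm:large}
For every $p$ and every $d\geqslant2$ dividing $(p-1)/2$, we have
\[
D_0(p,d)\ll p^{\frac14+\varepsilon}d^{-\frac12},\qquad D(p,d)\ll p^{\frac14+\varepsilon}d^{-\frac12}+\frac{p^{1+\varepsilon}}{d\ord_p2}.
\]
\end{theorem}

Summing the first bound over $d$ recovers the arcsine law for the full family. The restriction \eqref{eq:range} can be removed conditionally.

\begin{theorem}\label{thm:GRH}
Assume the Generalized Riemann Hypothesis \textup{(GRH)} for the unitary Hecke characters of cyclotomic fields. Let $y(p)\to\infty$. Then
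\[
\max\{D(p,d):\ 2d\mid p-1,\ d\geqslant y(p)\}\longrightarrow0
\]
as $p\to\infty$ in a set of primes of relative density one.
\end{theorem}

The exceptional primes, on the other hand, cannot be removed. The polynomial $t^4-4t^2+2$ has mean zero for the arcsine measure, and the next result is unconditional.

\begin{theorem}\label{thm:exception}
For every $d\geqslant2$ there is a prime $p\equiv1\pmod{2d}$ with $\log p\ll\varphi(d)$ and
\[
\frac1{\varphi(d)}\sum_{\chi\in\fA_d(p)}\big(|K(\chi)|^4-4|K(\chi)|^2+2\big)>\frac12 .
\]
\end{theorem}

\subsection{Moments}
Partial summation turns Theorem \ref{thm:main} into the analogue of \cite[Theorem 1.5]{Xi21} for one orbit.

\begin{corollary}
For the non-exceptional primes $p$ and the orders $d$ in Theorem \ref{thm:main}, we have, uniformly in $\kappa>0$,
\[
\sum_{\chi\in\fA_d(p)}|K(\chi)|^{2\kappa}=\frac{\Gamma(2\kappa+1)}{\Gamma(\kappa+1)^2}\,\varphi(d)+O\big(4^\kappa\varphi(d)d^{-\eta}\big).
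\]
\end{corollary}

For small $d$, we view the members of an orbit as the values at one prime of many Hecke characters of $\bQ(\zeta_{2d})$, and show that these characters rarely coincide. The degree of this field can be a power of $p$, which is far beyond the reach of classical zero-free regions. We need a zero-free half-plane.

Such half-planes were recently obtained for characters of \emph{finite} order by OpenAI \cite{O1,O2} and extended by Liu \cite{Li}. See \cite[Section 7.1]{Cr} for an account of further work by Cureton and Thorner, and by Rubinstein and Restrepo Borrero on infinity type $\pm1$ over $\bQ(\sqrt{-3})$. Our characters have infinite order and live on fields of growing degree, so the appendix proves the auxiliary statement that we need. Its method is that of \cite{O1,O2}, and we claim no credit for it. We shorten the argument by accepting a weaker exponent. The division of $d$ into ranges follows the work of Hooley \cite{Ho} and of Erd\H os and Murty \cite{EM} on Artin's conjecture.

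\section{Preliminaries}

\subsection{Gauss sums and Jacobi sums}
Let $\tau(\rho)$ be the Gauss sum of a character $\rho$ mod $p$, let $J(\rho,\rho')=\sum_v\rho(v)\rho'(1-v)$, and put
\[
z(\rho)=p^{-1}\tau(\rho)\overline{\tau(\rho\phi)}.
\]
If $\rho^2$ is non-trivial, then $|z(\rho)|=1$, and \cite[Lemmas 2.2 and 2.4]{Xi21} give
\begin{equation}\label{eq:Kz}
K^*(\rho^2)=z(\rho)+\overline{z(\rho)},\qquad J(\rho,\phi)=\varepsilon_p\sqrt p\,z(\rho).
\end{equation}

\subsection{Hypergeometric sums}
Katz's theorem \cite[Theorem 8.4.2]{Ka} implies that
\begin{equation}\label{eq:Katz}
\Big|\sum_{\rho\text{ mod }p}\rho(n)z(\rho)^k\Big|\leqslant k\sqrt p\qquad(k\geqslant1,\ p\nmid n);
\end{equation}
see \cite[Lemmas 2.3 and 2.5]{Xi21}.

\subsection{Weyl sums}
Until the appendix we write $r=\varphi(2d)$. For $h,k\in\bZ$, put
\[
S_{h,k}=\frac1r\sum_{\rho\text{ of order }2d}\rho(4)^hz(\rho)^k.
\]
Squaring maps the characters of order $2d$ onto $\fA_d(p)$ with fibres of equal size. The condition $K^*(\rho^2)\in J$ places $z(\rho)$ in a union of at most two arcs. Hence the Erd\H os--Tur\'an--Koksma inequality gives, for $H\geqslant1$,
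\begin{equation}\label{eq:ETK}
D(p,d)\ll\frac1H+\sum_{0<\max(|h|,|k|)\leqslant H}\frac{|S_{h,k}|}{(1+|h|)(1+|k|)}.
\end{equation}
For $D_0(p,d)$ only the terms with $h=0$ are needed.

\section{Hecke characters}

Let $E=\bQ(\zeta_{2d})$, a field of degree $r$. For a prime ideal $\fp\nmid2d$, let $\rho_\fp$ be the power residue character of order $2d$ mod $\fp$. For $a\in(\bZ/2d\bZ)^\times$, define
\[
\lambda_a(\fp)=-\frac{J(\rho_\fp^a,\rho_\fp^d)}{\sqrt{\uN\fp}},\qquad \xi(\fp)=\rho_\fp(4)=\frac{J(\rho_\fp,\rho_\fp^d)}{J(\rho_\fp,\rho_\fp)}.
\]
By Weil \cite{We52}, these extend to unitary Hecke characters modulo $4d^2$, and
\begin{equation}\label{eq:type}
\lambda_a((\alpha))=\prod_{\substack{t\in(\bZ/2d\bZ)^\times\\ \{at/2d\}<1/2}}\frac{\sigma_t^{-1}(\alpha)}{|\sigma_t^{-1}(\alpha)|}\qquad\text{for }\alpha\equiv1\pmod{4d^2},
\end{equation}
where $\sigma_t(\zeta_{2d})=\zeta_{2d}^t$. If $2d\mid p-1$, then by \eqref{eq:Kz} each of the $r$ primes $\fp\mid p$ satisfies
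\begin{equation}\label{eq:WeylHecke}
|S_{h,k}|=\Big|\frac1r\sum_a(\xi^{ah}\lambda_a^k)(\fp)\Big|.
\end{equation}
Since $\lambda_{-a}=\overline{\lambda_a}$, we also have
\begin{equation}\label{eq:S4}
S_{0,4}=\frac1r\sum_a\lambda_a(\fp)^4=\frac1{2\varphi(d)}\sum_{\chi\in\fA_d(p)}\big(|K(\chi)|^4-4|K(\chi)|^2+2\big).
\end{equation}

Coincidences between infinity types of Jacobi sums were studied by Koblitz and Rohrlich \cite{KR}. The following rough count is enough for us.

\begin{lemma}\label{lm:coincide}
The number of pairs $(a,b)$ with $\xi^{ah}\lambda_a^k=\xi^{bh}\lambda_b^k$ is $O(r)$ if $k\neq0$, and is $O(r\gcd(h,d))$ if $k=0$.
\end{lemma}

\begin{proof}
Let $k\ne0$ and put $u=b\overline a$. Since $\xi$ has finite order, \eqref{eq:type} shows that the $r$ points $(t/2d,ut/2d)$ mod $1$, with $t$ a unit, all avoid the box $(0,\frac12)\times(\frac12,1)$. By the Erd\H os--Tur\'an--Koksma inequality, there is an absolutely bounded pair $(h_1,h_2)\neq(0,0)$ for which the Ramanujan sum $c_{2d}(h_1+h_2u)$ has modulus $\gg r$. This modulus is at most $r/\varphi(q)$, where $q$ is the denominator of $(h_1+h_2u)/2d$. Hence $q\ll1$ and
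\[
q(h_1+h_2u)\equiv0\pmod{2d}.
\]
If $h_2=0$, then $d\ll1$. Otherwise the congruence has at most $q|h_2|$ solutions. So there are $O(1)$ possible values of $u$.

Let $k=0$. Then $2^{2h(a-b)}$ is a $2d$-th power modulo almost every prime of $E$, and hence in $E$, by Kummer theory and Chebotarev's theorem. So the real number $2^{h(a-b)/d}$ lies in the abelian field $E$. The field $\bQ(2^{1/m})$ is Galois only for $m\leqslant2$. Thus $d\mid2h(a-b)$, which gives the bound.
\end{proof}

The next statement is proved in the appendix.

\begin{proposition}\label{prop:halfplane}
If $\psi$ is a unitary Hecke character of a cyclotomic field, then $L(s,\psi)\ne0$ for $\RRe s>17/18$.
\end{proposition}

From now on $\Theta=17/18$, or $\Theta=1/2$ if GRH is assumed.

\begin{lemma}\label{lm:PNT}
Let $\psi=\xi^h\prod_a\lambda_a^{k_a}$ with $\sum_a|k_a|\leqslant8d$. For $x\geqslant2$, we have
\[
\sum_{(\fa,2d)=1}\Lambda(\fa)\psi(\fa)e^{-\uN\fa/x}=\delta_\psi x+O(rx^\Theta\log x\log d),
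\]
where $\delta_\psi=1$ if $\psi$ is principal and $\delta_\psi=0$ otherwise.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Passing to the complete sum for the primitive character costs $O(r\log d\log x)$. The infinity type of $\psi$ is purely angular, so $L(s,\psi)$ has a pole only if $\psi$ is principal.

The discriminant of $E$ is at most $(2d)^r$ in absolute value, the conductor of $\psi$ divides $4d^2$, and the shifts in the Gamma factors are $O(d)$. So the logarithm of the analytic conductor at $s$ is $O(r\log(d(|s|+2)))$. By \cite[Proposition 5.7]{IK}, whose constants are absolute, and the absence of zeros in $\RRe s>\Theta$, we get
\[
\frac{L'}{L}(s,\psi)\ll r\log x\,\log(d(|s|+2))\qquad\text{on }\RRe s=\Theta+1/\log x.
\]
The sum equals $-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\psi)\Gamma(s)x^s\ud s$, and we move the contour to this line.
\end{proof}

We will also use that the ideals whose norm is not prime contribute $O(r\sqrt x)$ to $\sum\Lambda(\fa)e^{-\uN\fa/x}$.

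\section{Proof of Theorem \ref{thm:mean}}

Let $0<\max(|h|,|k|)\leqslant d$. Put $w_{h,k}=1$ if $k\neq0$, and $w_{h,0}=\gcd(h,d)$. By \eqref{eq:WeylHecke}, positivity, and Lemmas \ref{lm:coincide} and \ref{lm:PNT},
\begin{align*}
\frac rx\sum_{\substack{p\leqslant x\\2d\mid p-1}}|S_{h,k}|^2\log p
&\ll\frac1x\sum_{(\fa,2d)=1}\Lambda(\fa)e^{-\uN\fa/x}\Big|\frac1r\sum_a(\xi^{ah}\lambda_a^k)(\fa)\Big|^2\\
&\ll\frac{w_{h,k}}r+rx^{\Theta-1}\log^2x.
\end{align*}
We apply \eqref{eq:ETK} with $H=d$ and then Minkowski's inequality. Since $\sum_{1\leqslant h\leqslant d}\gcd(h,d)/h\ll d^\varepsilon$, this gives
\begin{equation}\label{eq:V}
V(x,d)\ll d^\varepsilon\big(d^{-1}+dx^{\Theta-1}\log^2x\big),
\end{equation}
which contains both upper bounds.

For the lower bound, \eqref{eq:S4} and partial summation give $D(p,d)\gg|S_{0,4}|$. Write
\[
\Sigma=\frac1r\sum_a\lambda_a^4.
\]
The principal character occurs in $|\Sigma|^2$ with coefficient at least $1/r$. We have $\mathbf 1_{[0,1]}(t)\geqslant e^{-2t}-e^{-1-t}$ for $t\geqslant0$, so Lemma \ref{lm:PNT} yields
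\[
\sum_{\substack{\uN\fa\leqslant x\\(\fa,2d)=1}}\Lambda(\fa)|\Sigma(\fa)|^2\geqslant\Big(\frac12-\frac1e\Big)\frac xr-O(rx^\Theta\log^2x).
\]
After removing the ideals whose norm is not prime, we obtain $V(x,d)\gg1/r$ for $d\leqslant x^{1/36-\varepsilon}$. \qed

\section{Proof of Theorems \ref{thm:large}, \ref{thm:main} and \ref{thm:GRH}}

\subsection{Proof of Theorem \ref{thm:large}}
We may assume $d\geqslant\sqrt p$. For $m\mid2d$, the indicator function of $\rho^m=1$ is the average of $\rho(n)$ over the non-zero $m$-th powers $n$ mod $p$. So \eqref{eq:Katz} remains true when $\rho$ is restricted by $\rho^m=1$. M\"obius inversion gives
\[
S_{h,k}\ll|k|p^{\frac12+\varepsilon}d^{-1}\qquad(k\neq0).
\]
Let $t$ be the common order of the numbers $\chi(2)$, $\chi\in\fA_d(p)$. Then
\[
t=\frac{d}{\gcd(d,(p-1)/\ord_p2)}\geqslant\frac{d\ord_p2}p,\qquad S_{h,0}=\frac{c_t(h)}{\varphi(t)}\ll p^\varepsilon\frac{\gcd(h,t)}t.
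\]
Both assertions follow from \eqref{eq:ETK} with $H=d^{1/2}p^{-1/4}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We prove the theorem with $1-\Theta$ in place of $1/18$. We may assume that $x$ is large and discard the primes $p\leqslant\sqrt x$. For a given $d$, \eqref{eq:V} shows that the number of remaining primes with $2d\mid p-1$ and $D(p,d)>d^{-\eta}$ is
\[
\ll\pi(x)d^{3\eta}\big(d^{-2}+x^{\Theta-1}\log^2x\big).
\]
The sum of this over $y\leqslant d\leqslant x^{1-\Theta-\varepsilon}$ is
\[
\ll\pi(x)\big(y^{3\eta-1}+x^{3\eta-\varepsilon}\log^2x\big)\ll\pi(x)y^{-\eta}.
\]

A prime with $\ord_p2\leqslant L$ divides $\prod_{j\leqslant L}(2^j-1)$, so there are at most $L^2$ such primes. Apart from $x^{1-\varepsilon}$ further exceptions, we therefore have $\ord_p2>p^{(1-\varepsilon)/2}$. Theorem \ref{thm:large} then gives $D(p,d)\ll p^{-\varepsilon/4}$ for all $d\geqslant p^{1/2+\varepsilon}$. Hence $D(p,d)\leqslant d^{-\eta}$ in this range too. \qed

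\subsection{Proof of Theorem \ref{thm:GRH}}
Now $\Theta=1/2$, so the preceding proof covers all $d$ outside $[p^{1/2-\varepsilon},p^{1/2+\varepsilon}]$. By Ford \cite[Theorems 1 and 6]{Fo}, the primes for which $p-1$ has a divisor in this interval have upper relative density at most $C\varepsilon^{0.08}$, with $C$ absolute.

Fix $\delta>0$. For every fixed $y$ with $y^{-\eta}<\delta$, the primes for which the maximum in the theorem exceeds $\delta$ thus have upper relative density at most $O(y^{-\eta})+C\varepsilon^{0.08}$. Letting $y\to\infty$ and then $\varepsilon\to0$ shows that this density is zero. Finally we let $\delta$ tend to zero slowly. \qed

\section{Proof of Theorem \ref{thm:exception}}

We use the Riesz product $\cR=\prod_a|1+\lambda_a^4|^2$ as a resonator. It is a combination of Hecke characters with non-negative coefficients of sum $4^r$, and the principal character has coefficient at least $1$. For $|\ell|=1$ we have
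\[
|1+\ell|^2(\RRe\ell-\tfrac12)=\RRe\ell+\RRe(\ell^2).
\]
Taking $\ell=\lambda_a^4$ and averaging over $a$, we see that $\cR\cdot(\Sigma-\frac12)$ also has non-negative coefficients. Lemma \ref{lm:PNT} now gives
\[
\sum_{(\fa,2d)=1}\Lambda(\fa)\cR(\fa)\big(\Sigma(\fa)-\tfrac14\big)e^{-\uN\fa/x}\geqslant\frac x4-O(4^rrx^\Theta\log x\log d).
\]
The ideals whose norm is not prime, or exceeds $x^2$, contribute $O(4^rr\sqrt x)$. Take $x=C^r$ with a large absolute constant $C$. Then some $\fp\nmid 2d$ of prime norm $p\leqslant x^2$ has $\Sigma(\fp)>1/4$. Necessarily $2d\mid p-1$, and \eqref{eq:S4} completes the proof. \qed

\section{Concluding remarks}

We have not settled the range $p^{1/18}\leqslant d\leqslant p^{1/2}$ unconditionally. The proofs show that a zero-free half-plane $\RRe s>\Theta$ for the characters in Lemma \ref{lm:PNT} replaces $1/18$ by $1-\Theta$. We have not optimized $\Theta$.

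For an individual prime we obtain no equidistribution when $d<\sqrt p$. By Theorem \ref{thm:exception}, any such statement must exclude some orbits of size $\gg\log p$.

\appendix

\section{Proof of Proposition \ref{prop:halfplane}}

As in \cite{O1,O2}, we estimate one sum of cubic theta coefficients in two ways: by automorphy and the quadratic large sieve, and by Poisson summation. The Hecke character enters only at the end, through a test function, so its order plays no role. The notation below is independent of the preceding sections. Implied constants may depend on the field, the set $S$ and the test functions.

\subsection{Notation}
Under an abelian base change, $L(s,\psi)$ becomes a product of twists of itself, each holomorphic in $\RRe s<1$. The region $\RRe s\geqslant1$ is classical. It is therefore enough to treat a unitary Hecke character $\nu$ of a cyclotomic field $F$ containing $\zeta_{12}$.

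Let $S$ be a sufficiently large finite set of places. It contains the infinite places, the primes dividing $6$ or the conductor of $\nu$, and all primes of norm below a large absolute constant. Let $R$ be the ring of $S$-integers, $F_S=\prod_{v\in S}F_v$, and $|y|=\prod_{v\in S}|y|_v$. We identify $Z>0$ with the element of $F_S$ with components $Z^{1/[F:\bQ]}$ at infinity and $1$ elsewhere, so that $|Z|=Z$. A \emph{class} is one of the finitely many cosets of $F_S^{\times6}$ in $F_S^\times$.

We use the following standard facts, collected in \cite[Section 3]{O2}.
\begin{itemize}
\item $R$ is a principal ideal domain and a self-dual lattice in $F_S$ for the standard additive character $\ue(\cdot)$. We have $|n|=\#(R/nR)$, and $\{y:|y|=1\}/R^{\times6}$ is compact.
\item There is a subgroup $\Omega\supset F_S^{\times6}$, on which the sextic Hilbert symbol is trivial, with $F_S^\times=\Omega R^\times$ and $\Omega\cap R^\times=R^{\times6}$. Put $R_\Omega=R\cap\Omega$.
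\item The sextic residue symbol $\chi_n(m)$, which vanishes when $(m,n)\ne1$, satisfies $\chi_n(m)=\chi_m(n)$ for $m,n\in R_\Omega$. For a unit $u$, the value $\chi_n(u)$ depends only on the class of $n$. Also $\chi_n(-1)=1$.
\end{itemize}
In factorizations and sums over divisors we take one generator in $R_\Omega$ for each ideal. The letter $\pi$ denotes a prime, and $P=|\pi|$.

Let $f$ range over a bounded set of Schwartz--Bruhat functions. Multiplying $y\in F_S^\times$ by a suitable unit and counting lattice points gives
\begin{equation}\label{eq:lattice}
\sum_{0\neq m\in R}|f(my)|\ll_A|y|^{-1}(1+|y|)^{-A}.
\end{equation}
If $G$ is periodic mod $q$, Poisson summation reads
\begin{equation}\label{eq:Poisson}
\sum_{m\in R}G(m)f(m/y)=\frac{|y|}{|q|}\sum_{h\in R}\widehat f(hy/q)\sum_{x\text{ mod }q}G(x)\ue(hx/q).
\end{equation}
We note two consequences. If $G$ has mean zero and size $Z^{O(1)}$, and $Z^\varepsilon|q|\ll|y|\leqslant Z^{O(1)}$, then the sum is $O(Z^{-A})$. Next, let $h\in R_\Omega$ not be a sixth power, and let $h^\flat$ be its sixth-power-free part. Removing the primes outside the conductor by M\"obius inversion, we get the P\'olya--Vinogradov bound
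\begin{equation}\label{eq:PV}
\sum_{m\in R}\chi_h(m)f(m/y)\ll|h|^\varepsilon|h^\flat|^{1/2}.
\end{equation}

\subsection{Gauss sums}
For $s\in R_\Omega$ and squarefree $c\in R_\Omega$, put
\[
g_s(m)=\sum_{x\text{ mod }s}\chi_s(x)\ue(mx/s),\qquad\gamma_j(c)=|c|^{-1/2}\sum_{x\text{ mod }c}\chi_c(x)^j\ue(x/c).
\]
For coprime moduli, reciprocity gives
\begin{equation}\label{eq:twisted}
g_{ss'}=\chi_s(s')^2g_sg_{s'},\qquad\gamma_j(cc')=\chi_c(c')^{2j}\gamma_j(c)\gamma_j(c').
\end{equation}
There is a continuous unitary character $\omega$ of $\Omega/R^{\times6}$ such that
\begin{equation}\label{eq:omega}
\gamma_1(\pi)\gamma_2(\pi)=\gamma_3(\pi)J(\chi_\pi,\chi_\pi^2)P^{-1/2}=-\omega(\pi).
\end{equation}
Indeed, $-J(\chi_\pi,\chi_\pi^2)P^{-1/2}$ is a Hecke character unramified outside $6$, by \cite{We52} over $\bQ(\zeta_6)$ and the Hasse--Davenport lifting theorem. By the product formula of \cite{We64}, $\gamma_3(c)$ is the Weil index of the form $x^2/c$ on $F_S$. This index is a character on $\Omega$, since the quadratic Hilbert symbol is trivial there.

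\subsection{The cubic theta function}
For $n\in R_\Omega$, define
\[
t(n)=\gamma_2(c)|b|^{1/2}\quad\text{if }n=cb^3\text{ with }b,c\in R_\Omega\text{ and }c\text{ squarefree},
\]
and $t(n)=0$ if $n$ is not of this form.

We quote the theory of the cubic theta representation from Kazhdan and Patterson \cite[Corollary I.3.6, Theorems I.4.2, II.2.1 and II.2.5]{KP}. Use the threefold cover of $\mathrm{GL}_2$ in which scalar matrices are central, with unitary central character. Let $\theta$ run over the smooth vectors unramified outside $S$, viewed as functions on the cover of $\mathrm{GL}_2(F_S)$. Let $\mathbf n(x)$, $\mathbf a(y)$, $\mathbf w_q$ be suitable lifts of
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&-1/q\\q&0\end{pmatrix}.
\]
The cocycle on the elements $\mathbf a(y)$ is a power of the cubic Hilbert symbol. The facts we need are these.
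\begin{itemize}
\item[(T1)] For $q\in R_\Omega$ and $(a,q)=1$, we have $\theta(\mathbf n(a/q)\mathbf w_q\mathbf n(\overline a/q)g)=\overline\chi_q(a)^2\theta(g)$.
\item[(T2)] The function $t$ extends to $R\setminus\{0\}$, with $|t(n)|$ depending only on $nR$, so that
\[
\theta(\mathbf n(x)g)=\theta_0(g)+\sum_{n\neq0}\frac{t(n)}{|n|^{1/2}}W_\theta(\mathbf a(n)g)\ue(nx).
\]
Here $\theta_0$ is the constant term, and the Whittaker functions $W_\theta$ do not all vanish.
\item[(T3)] For fixed $\theta$ and $g$, we have $\theta_0(\mathbf a(y)g)\ll|y|^{1/3}$. The function $W_\theta(\mathbf a(y)g)$ and its invariant derivatives in $y$ are $O_A\big(\prod_{v\in S}|y|_v^{1/4}(1+|y|_v)^{-A}\big)$.
\end{itemize}
The bounds in (T3) are the usual ones for a representation whose local exponents are at least $1/3$. The normalization in (T1) and (T2) corresponds, over $\bQ(\zeta_3)$, to the complex conjugate of Patterson's function \cite{Pa}.

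\begin{lemma}\label{lm:Voronoi}
Let $W\in C_c^\infty(\Omega)$. There is a smooth function $W^*$, obeying the Whittaker bounds in \textup{(T3)}, such that for $Z>0$, $q\in R_\Omega$ and $(a,q)=1$,
\[
\sum_n\frac{t(n)}{|n|^{1/2}}\ue\Big(\frac{an}q\Big)W\Big(\frac nZ\Big)=\zeta\,\overline\chi_q(a)^2\bigg(C+\sum_{n\neq0}\frac{t^*(n)}{|n|^{1/2}}\ue\Big(\frac{-\overline an}q\Big)W^*\Big(\frac{nZ}{q^2}\Big)\bigg).
\]
Here $|\zeta|=1$ and $C\ll(Z/|q|^2)^{1/3}$, and neither depends on $a$. The sequence $t^*$ depends only on the class of $q$, and $|t^*|=|t|$.
\end{lemma}

\begin{proof}
For each $y_0\in\Omega$, some right translate $\theta$ has $W_\theta(\mathbf a(y_0))\neq0$. Replacing $\theta(g)$ by $\int f(x)\theta(g\mathbf n(-x))\ud x$ multiplies $W_\theta(\mathbf a(y))$ by $\widehat f(y)$, and multiplies $\theta_0(\mathbf a(y))$ by $\widehat f(0)$. Taking $\widehat f\in C_c^\infty(\Omega)$ and using a partition of unity, we find $\theta$ with $W_\theta(\mathbf a(y))=W(y)$ and $\theta_0(\mathbf a(y))=0$.

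By (T2) and (T1), the left side of the formula equals
\[
\theta(\mathbf n(a/q)\mathbf a(1/Z))=\overline\chi_q(a)^2\theta(\mathbf n(-\overline a/q)\mathbf w_q^{-1}\mathbf a(1/Z)).
\]
Now $\mathbf w_q^{-1}\mathbf a(1/Z)$ is $\mathbf a(Z/q^2)\mathbf w_1^{-1}$ times a central element. We apply (T2) again, with $W^*(y)=W_\theta(\mathbf a(y)\mathbf w_1^{-1})$.
\end{proof}

Fix $W\in C_c^\infty(\Omega)$, let $Z$ be large, and put
\[
T(m)=\sum_n\frac{t(n)}{|n|^{1/2}}\chi_n(m)W(n/Z).
\]

\begin{lemma}\label{lm:T}
Let $Q\geqslant Z$, and let $m$ run over any set of generators of distinct non-zero ideals of norm at most $Q$. Then $\sum_m|T(m)|^2\ll Q^{2+\varepsilon}/Z$.
\end{lemma}

\begin{proof}
We may assume that $W$ is supported in one class. Then $|T(m)|$ depends only on $mR$. So we take $m=km_0\in R_\Omega$, with $k$ squarefree, $m_0$ squarefull and $(k,m_0)=1$. Let $f_0$ be the conductor of $\chi_{m_0}$. Fourier expansion gives
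\[
\chi_n(m)=\frac{\gamma_1(k)}{|k|^{1/2}}\sum_{a\text{ mod }k}\overline\chi_k(a)\sum_{f_0\mid q\mid\rad m_0}\ \sideset{}{^*}\sum_{b\text{ mod }q}\alpha_{b,q}\,\ue\Big(\frac{(aq+bk)n}{kq}\Big),
\]
where the star means $(b,q)=1$, and $|\alpha_{b,q}|\leqslant|q|^{-1/2}$.

Apply Lemma \ref{lm:Voronoi} with modulus $kq$. The character in the variable $a$ becomes $\overline\chi_k^3$, which is \emph{quadratic}, and
\[
\sideset{}{^*}\sum_{a\text{ mod }k}\overline\chi_k(a)^3\ue(-\overline{aq^2}n/k)=|k|^{1/2}\gamma_3(k)\chi_k(n)^3.
\]
In particular, the term $C$ survives only if $k$ is a unit. After renaming $b$, we obtain
\begin{equation}\label{eq:Tdual}
T(km_0)\ll\sum_{f_0\mid q\mid\rad m_0}|q|^{-1/2}\sideset{}{^*}\sum_{b\text{ mod }q}\Big(|T^*_{b,q}(k)|+\mathbf 1_{|k|=1}\frac{Z^{1/3}}{|q|^{2/3}}\Big),
\end{equation}
where
\[
T^*_{b,q}(k)=\sum_{n\neq0}\frac{t^*(n)}{|n|^{1/2}}\ue(bn/q)\chi_k(n)^3W^*\Big(\frac{nZ}{k^2q^2}\Big).
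\]

Restrict $k$ to one class and to $|k|\asymp K$, with $k/K$ in a fixed compact subset of $\Omega$. By Sobolev's inequality, we may replace $k/K$ in the argument of $W^*$ by a parameter independent of $k$, at the cost of finitely many derivatives of $W^*$.

Write $n=ucv^3$, with $u$ a unit and $c$ squarefree. Then $\chi_k(u)$ does not depend on $k$. Sum over $u$ using (T3). The coefficient of $\chi_k(cv)^3$ is then independent of $k$ and is
\[
\ll|v|^{-1}|c|^{-1/2}(1+|cv^3|/M)^{-A},\qquad M=K^2|q|^2/Z.
\]
Heath-Brown's quadratic large sieve, in the form of Goldmakher and Louvel \cite[Theorem 1.1]{GL}, states that
\[
\sum_{|k|\leqslant K}\Big|\sum_{|c|\leqslant L}a_c\chi_k(c)^3\Big|^2\ll(KL)^\varepsilon(K+L)\sum_c|a_c|^2,
\]
where $k$ and $c$ run over squarefree ideals. Together with Minkowski's inequality over $v$ and over dyadic ranges of $c$, it gives $\sum_k|T_{b,q}^*(k)|^2\ll Q^\varepsilon(K+M)$.

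We have $K\ll Q/|m_0|$ and $|q|\leqslant|m_0|^{1/2}$, so $K+M\ll Q^2/(Z|m_0|)$. Hence \eqref{eq:Tdual} yields
\[
\sum_m|T(m)|^2\ll Q^\varepsilon\sum_{|m_0|\leqslant Q}\Big(\frac{Q^2}{Z|m_0|^{1/2}}+\frac{Z^{2/3}}{|f_0|^{1/3}}\Big).
\]
Over squarefull $m_0$, both $\sum|m_0|^{-1/2-\varepsilon}$ and $\sum|f_0|^{-1/3}|m_0|^{-1/3-\varepsilon}$ have Euler factors $1+O(P^{-1-2\varepsilon})$, and so converge. Since $Z^{2/3}Q^{1/3}\leqslant Q^2/Z$, the lemma follows.
\end{proof}

\subsection{Two evaluations of one sum}
Put $Y=Z^{1/3-\varepsilon}$. Fix $\Phi\in C_c^\infty(\Omega)$ with $\Phi\geqslant0$, not identically zero on any class contained in $\Omega$. Define $w$ by $\widehat w=\Phi$. We study
\[
\cI=\sum_{m\in R}w(m/Z)B(m)T(m),\qquad B(m)=\sum_s\Phi(s/Y)g_s(m).
\]
Up to a negligible error, $m$ is non-zero and $m/Z^{1+\varepsilon}$ lies in a fixed compact subset of $F_S$. Each ideal has $O(Z^\varepsilon)$ such generators.

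The function $g_s\overline{g_{s'}}$ has period $ss'$. Its mean is $0$ if $sR\ne s'R$, and is $O(|s|)$ otherwise. By \eqref{eq:Poisson} with a smooth majorant, $\sum|B(m)|^2\ll Z^{1+\varepsilon}Y^2$ in our range of $m$. Cauchy's inequality and Lemma \ref{lm:T} give
\begin{equation}\label{eq:upper}
\cI\ll Z^{1+\varepsilon}Y.
\end{equation}

On the other hand, \eqref{eq:Poisson} in the variable $m$ gives
\begin{equation}\label{eq:dual}
\cI=\sum_{n,s,h\in R_\Omega}c_h(n,s)W_1\Big(\frac nZ\Big)\Phi\Big(\frac sY\Big)\Phi\Big(\frac{hZ}{ns}\Big),
\end{equation}
where $W_1(y)=W(y)/|y|$ and
\[
c_h(n,s)=\frac{t(n)}{|n|^{1/2}|s|}\sum_{x\text{ mod }ns}\chi_n(x)g_s(x)\ue\Big(\frac{hx}{ns}\Big).
\]
In \eqref{eq:dual}, $h/Y$ lies in a fixed compact subset of $\Omega$.

\begin{lemma}\label{lm:local}
The coefficient $c_h(n,s)$ is a multiplicative function of the pair of ideals $(nR,sR)$, and
\[
c_h(1,\pi^l)=\chi_{\pi^l}(h),\qquad c_h(\pi,1)=-\omega(\pi)\overline\chi_\pi(h).
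\]
For $k\geqslant1$, we have $c_h(\pi^k,\pi^l)=0$ unless $l\leqslant1$, $k\neq2$ and $\pi^{k+l-1}\mid h$. Moreover,
\[
|c_h(n,s)|^2\leqslant|t(n)|^2\,|\gcd(h,ns)|.
\]
\end{lemma}

\begin{proof}
Invariance under $R^{\times6}$ is clear. Let $(n_1s_1,n_2s_2)=1$. By \eqref{eq:twisted} and the Chinese remainder theorem, the sum over $x$ for $(n_1n_2,s_1s_2)$ is the product of the sums for $(n_1,s_1)$ and $(n_2,s_2)$, multiplied by
\[
\chi_{s_1}(s_2)^2\cdot(\chi_{n_1}\overline\chi_{s_1})(n_2s_2)\cdot(\chi_{n_2}\overline\chi_{s_2})(n_1s_1)=\chi_{n_1}(n_2)^2.
\]
Since $t(n_1n_2)=\chi_{n_1}(n_2)^4t(n_1)t(n_2)$, multiplicativity follows. The two displayed values come from Fourier inversion and \eqref{eq:omega}.

Let $k\geqslant1$. Only $x$ coprime to $\pi$ contribute, and for these $g_{\pi^l}(x)=0$ if $l\geqslant2$. If $l\leqslant1$, then $\chi_{\pi^k}g_{\pi^l}$ is a character mod $\pi$ times a constant of modulus $P^{l/2}$. So the sum over $x$ vanishes unless $h=\pi^{k+l-1}h'$ with $h'\in R$. In that case its modulus is at most $P^{k+l-1}P^{(l+1)/2}|\gcd(h',\pi)|^{1/2}$, which gives the stated bound. Finally, $t(\pi^2)=0$.
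\end{proof}

Write $\cI=\cI_0+\cI_1$, where $\cI_0$ is the part of \eqref{eq:dual} in which $h$ is a sixth power.

\begin{lemma}\label{lm:I1}
We have $\cI_1\ll Z^{1+\varepsilon}Y$.
\end{lemma}

\begin{proof}
Let $n_1,s_1$ be the parts of $n,s$ composed of primes dividing $h$, and let $n_2,s_2$ be the cofactors. By Lemma \ref{lm:local}, we may assume $s_1\mid n_1$, and
\[
c_h(n,s)=c_h(n_1,s_1)\mu(n_2)\omega(n_2)\overline\chi_h(n_2)\chi_h(s_2)\mathbf 1_{(n_2,s_2)=1}.
\]
We remove the last condition by M\"obius inversion, writing $n_2=fn_3$ and $s_2=fs_3$ with $|f|\ll Y$. This gives
\begin{equation}\label{eq:I1}
\cI_1\ll\sum_{n_1}\sum_{s_1\mid n_1}\sum_f\sum_{n_3}\Big|W_1\Big(\frac{n_1fn_3}Z\Big)\Big|\,\Big|\sum_h\alpha_h\overline\chi_h(n_3)G_h\Big(\frac{n_1fn_3}Z\Big)\Big|.
\end{equation}
Here $\alpha_h=c_h(n_1,s_1)$ if $h$ is a multiple of $\rad n_1$, is coprime to $f$, and is not a sixth power. Otherwise $\alpha_h=0$. Also
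\[
G_h(y)=\sum_{s_3}\chi_h(s_3)\Phi\Big(\frac{s_1fs_3}Y\Big)\Phi\Big(\frac h{ys_1fs_3}\Big).
\]
By \eqref{eq:PV}, $G_h$ and its derivatives are $O(Z^\varepsilon|h^\flat|^{1/2})$ on compact sets. At the finite places, $G_h$ is invariant under a fixed open subgroup.

Put $X=Z/|n_1f|$. We bound the sum over $n_3$ of the square of the inner sum in \eqref{eq:I1}, with a smooth majorant for $|W_1|$. Suppose that $\alpha_h\alpha_{h'}\neq0$ and $\pi^k\,\|\,n_1$ with $k\geqslant1$. Then $k\neq2$, and $hh'$ is divisible by $\pi$ to the power $2\max(1,k-1)\geqslant k+1$. Hence
\[
|\rad(hh')|\leqslant|hh'|/|n_1|\ll Y^3/|n_1f|=XZ^{-3\varepsilon}.
\]
So the pair $(h,h')$ makes a negligible contribution unless $\overline\chi_h\chi_{h'}$ is principal, that is, unless $h$ and $h'$ have the same sixth-power-free part.

For given $h$ there are $O((Y/|h^\flat|)^{1/6})$ such $h'$. By Lemma \ref{lm:local}, the sum of squares is therefore
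\[
\ll Z^\varepsilon X\sum_h|\alpha_h|^2|h^\flat|\Big(\frac Y{|h^\flat|}\Big)^{1/6}\ll Z^\varepsilon XY|t(n_1)|^2\sum_h|\gcd(h,n_1s_1)|\ll Z^\varepsilon XY^2|t(n_1)|^2.
\]
Cauchy's inequality now bounds \eqref{eq:I1} by
\[
Z^{1+\varepsilon}Y\sum_{|n_1|,|f|\ll Z}\frac{|t(n_1)|}{|n_1f|}\ll Z^{1+\varepsilon}Y.\qedhere
\]
\end{proof}

Define a multiplicative function $M$ by $M(\pi)=1$, $M(\pi^2)=0$ and $M(\pi^k)=P^{2k/3}$ for $k\geqslant3$. The series $\sum M(n)|n|^{-1-\varepsilon}$ over ideals converges.

\begin{lemma}\label{lm:I0}
There are a positive smooth function $I$ on $\Omega$ and a multiplicative function $\fm$ on ideals, both independent of $W$ and $Z$, such that
\[
\cI_0=Y^{7/6}\sum_n\fm(n)(IW_1)(n/Z)+O(Z^{1+\varepsilon}Y).
\]
For $k\geqslant1$ we have, with an absolute implied constant,
\begin{equation}\label{eq:m}
\fm(\pi^k)=-\omega(\pi)\mathbf 1_{k=1}+O(M(\pi^k)/P).
\end{equation}
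\end{lemma}

\begin{proof}
Each sixth power $h$ equals $a^6$ for six elements $a\in R$. The factor at $\pi$ of $c_{a^6}(n,s)$ depends only on the exponents $k,i,l$ of $\pi$ in $n,a,s$. Call it $c(k;i,l)$. Lemma \ref{lm:local} shows the following.
\begin{itemize}
\item $c(0;i,l)=0$ if $i,l\geqslant1$, and $c(0;i,l)=1$ otherwise.
\item For $k\geqslant1$, we have $c(k;i,l)=0$ if $l\geqslant2$, and $|c(k;i,l)|\leqslant M(\pi^k)P^l$ always.
\item For $k\geqslant1$ and $i=0$, the only non-zero value is $c(1;0,0)=-\omega(\pi)$.
\end{itemize}

Write $c_{a^6}(n,s)=\sum_{u\mid a}\sum_{v\mid s}\beta_n(u,v)$. The local factors of $\beta_n$ are the mixed differences of $c(k;i,l)$ in $i$ and $l$. For $k=0$ they equal $1$ at $(0,0)$, $-1$ at $(1,1)$, and $0$ elsewhere. For $k\geqslant1$ they are $O(M(\pi^k)P^l)$, they vanish for $l\geqslant3$, and they are $O(M(\pi^k))$ for $i=0$. Taking an Euler product, we find
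\begin{equation}\label{eq:beta}
\sum_{u,v}\frac{|\beta_n(u,v)|}{|uv|}\max(|u|,|v|^{1/6})^{1-\varepsilon}\ll|n|^\varepsilon M(n).
\end{equation}

By \eqref{eq:lattice} and \eqref{eq:Poisson},
\[
\sum_{a\in uR}\ \sum_{s\in vR}\Phi\Big(\frac sY\Big)\Phi\Big(\frac{a^6Z}{ns}\Big)=\frac{Y^{7/6}}{|uv|}\bigg(I_*\Big(\frac nZ\Big)+O\Big(\min\Big(1,\frac{\max(|u|,|v|^{1/6})}{Y^{1/6}}\Big)\Big)\bigg),
\]
where $I_*(y)=\iint\Phi(\sigma)\Phi(\alpha^6/(y\sigma))\,\ud\alpha\,\ud\sigma$. This function is positive on $\Omega$ by the choice of $\Phi$. In view of \eqref{eq:beta}, the errors add up to $O(Z^\varepsilon Y\sum_{|n|\ll Z}M(n))=O(Z^{1+\varepsilon}Y)$.

In the main term, $\sum_{u,v}\beta_n(u,v)/|uv|=\fm(n)\prod_\pi(1-P^{-2})$, where
\[
\fm(\pi^k)=\frac{(1-P^{-1})^2}{1-P^{-2}}\sum_{i,l\geqslant0}c(k;i,l)P^{-i-l}.
\]
The three properties above give \eqref{eq:m}. We take $I=\frac16I_*\prod_\pi(1-P^{-2})$.
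\end{proof}

\subsection{Completion of the proof}
As $W$ varies, $IW_1$ runs over all of $C_c^\infty(\Omega)$. So \eqref{eq:upper} and Lemmas \ref{lm:I1} and \ref{lm:I0} show that
\begin{equation}\label{eq:final}
\sum_n\fm(n)W(n/Z)\ll Z^{1+\varepsilon}Y^{-1/6}\ll Z^{17/18+\varepsilon}\qquad\text{for every }W\in C_c^\infty(\Omega).
\end{equation}

The map $n\mapsto\nu(nR)$ is the restriction of a continuous unitary character of $F_S^\times/R^\times$, which we also call $\nu$. Let $f\in C_c^\infty((0,\infty))$. Choose $W_0\in C_c^\infty(\Omega)$ with $\sum_{u\in R^{\times6}}W_0(uy)=f(|y|)$. Taking $W=W_0\nu\overline\omega$ in \eqref{eq:final}, we obtain the bound
\[
\sum_{nR}(\fm\nu\overline\omega)(n)f(|n|/Z)\ll Z^{17/18+\varepsilon}
\]
for the sum over ideals. Since $f$ is arbitrary, Mellin transformation shows that $\mathcal D(s)=\sum_{nR}(\fm\nu\overline\omega)(n)|n|^{-s}$ extends holomorphically to $\RRe s>17/18$.

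Let $L^S$ denote the $L$-function with its factors at $S$ removed. By \eqref{eq:m}, the Euler factors of $\mathcal D(s)L^S(s,\nu)$ are $1+O(P^{-3/2})$ in this half-plane, with an absolute constant. As $S$ contains all primes of small norm, their product is holomorphic and nowhere zero there. Hence $L(s,\nu)\neq0$ for $\RRe s>17/18$. \qed

\end{document}
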